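\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mfo}{\mathfrak{o}}
\renewcommand{\l}{\mathfrak{l}}
\renewcommand{\r}{\mathfrak{r}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hp}{\mathcal{H}_q^{+}}
\newcommand{\Hqy}{\mathbf{H}_q^{y]}}
\newcommand{\Hqb}{\mathbf{H}_q^{b]}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Potential theory of Markov chains that are not skip-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Patie expressed the potential kernel of an upward skip-free Markov chain through three fundamental excessive functions. We show that their formula holds with no restriction on the size of the jumps, up to an explicit multiplicative error that depends only on the upward transition probabilities. The error vanishes identically if and only if the chain is skip-free, and our bound on it is sharp up to an absolute constant. For every $k\geq2$ we also find a series whose divergence forces the Martin boundary at $+\infty$ to have fewer than $k$ minimal points, and we prove that this test is best possible. In particular, for upward jumps of size at most $m$ and $p(x,x+1)\geq cx^{-\alpha}$, the largest possible number of such points is $\max\{1,\min(m,\lceil\alpha m\rceil-1)\}$.
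\end{abstract}
\maketitle

\section{Introduction}
Let $X=(X_n)_{n\geq0}$ be an irreducible Markov chain on $E=[\l,\r]\cap\mathbb Z$, where $-\infty\leq\l<\r\leq\infty$, with substochastic transition matrix $P=(p(x,y))$. We write $X\in\mathcal U$ if $p(x,x+1)>0$ for all $x<\r$. If moreover $p(x,y)=0$ for $y\geq x+2$, then $X$ is \emph{upward skip-free} and we write $X\in\mathcal M$.

The theory of the class $\mathcal M$ developed by Choi and Patie \cite{CP} rests on their Theorem 3.1, which gives the $q$-potential kernel as
\begin{equation}\label{eq:CP}
G_q(x,y)=C_q\,\widehat H_q(y)\big(H_q(x)-\Hqy(x)\big).
\end{equation}
Here $H_q$, $\widehat H_q$ and $\Hqy$ are the fundamental $q$-excessive functions of the chain, of its dual, and of the chain killed on entering $(-\infty,y]$. Our purpose is to extend this theorem from $\mathcal M$ to $\mathcal U$.

Later work on \eqref{eq:CP} has kept the skip-free hypothesis. Loeffen, Patie and Wang \cite{LPW} treated continuous time and state-dependent killing, and unified the boundary cases. Li, Liu and Liu \cite{LLL} gave recursive expressions for the Green matrix on a half-line. Outside the skip-free class, harmonic functions and Green functions have been studied under homogeneity or ellipticity assumptions: see Doney \cite{Do} for killed random walks, Denisov, Korshunov and Wachtel \cite{DKW} for asymptotically homogeneous chains, Kesten \cite{Ke} for uniformly irreducible chains with bounded jumps, and Dolgopyat and Goldsheid \cite{DG} for elliptic walks on a strip. We make none of these assumptions. Our results are the following.

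\begin{enumerate}[a)]
\item \emph{Potential theory.} For every $X\in\mathcal U$, the two sides of \eqref{eq:CP} agree up to the factor
\[1+\min\{J(y),\,28/L(x,y)^2\}.\]
Here $J(y)$ is the total weight of the upward jumps over $y$, and $L$ is an explicit length on $E$. For skip-free chains $J=0$. When $+\infty$ is at infinite distance, the existence and uniqueness statements of \cite[Theorem 3.1]{CP} persist too.

\item \emph{Fluctuation estimates.} The expressions of \cite{CP} for the killed kernel and for the downward passage time also hold up to an explicit factor.

\item \emph{The size of the Martin boundary.} A chain in $\mathcal U$ may have several fundamental functions. We bound their number by a series test, in the spirit of the Denjoy--Carleman--Ahlfors theorem, and show that the test cannot be weakened.
\end{enumerate}

The proof of a) combines the path switching of Karlin and McGregor \cite{KM} and Lindstr\"om \cite{Li} with a length--area argument modelled on extremal length \cite{Ah}. It starts from the classical ladder decomposition, see Vigon \cite{Vi}. In c), the idea of separating states by bounded martingales and counting upcrossings comes from the decomposition--separation theorem, see Sonin \cite{So}.

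Section \ref{sec:pre} sets up the notation. Sections \ref{sec:pot}, \ref{sec:fl} and \ref{sec:mb} deal with a), b) and c) in turn.

\section{Preliminaries}\label{sec:pre}
\subsection{The weights of the upward jumps}
Fix $X\in\mathcal U$, a reference point $\mfo\in E$, and $q>0$ such that
\[Q=qP\quad\text{has a finite Green function}\quad g=\sum_{n\geq0}Q^n.\]
This covers all $q<1$, and $q=1$ for transient chains. Given a positive excessive measure $\pi$, the $q$-potential kernel, the Martin kernel and the dual chain are defined by
\[G_q(x,y)=\frac{g(x,y)}{\pi(y)},\qquad K_q(x,y)=\frac{g(x,y)}{g(\mfo,y)},\qquad \widehat p(y,x)=\frac{\pi(x)p(x,y)}{\pi(y)}.\]
Let $T_y$ and $T_{b]}$ be the first times $n\geq0$ at which $X_n=y$ and $X_n\leq b$. Expectations involving $q^T$ are taken on $\{T<\infty\}$. We put $F(x,y)=\E_x[q^{T_y}]=g(x,y)/g(y,y)$. The Green functions of $Q$ restricted to $(-\infty,t]$ and to $(b,\infty)$ are $g_t$ and $g^{b]}$.

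We compare each upward jump with the path of unit steps having the same ends:
\[\omega(u,v)=\prod_{z=u}^{v-1}Q(z,z+1)\quad(u\leq v),\qquad \lambda(u,v)=\frac{Q(u,v)}{\omega(u,v)}\quad(u<v).\]
All our bounds are expressed through the following quantities in $[0,\infty]$:
\begin{gather*}
J(y)=\sum_{u<y<v}\lambda(u,v),\qquad \Lambda_k(t)=\sum_{u\leq t<v}\binom{v-u}{k}\lambda(u,v),\\
L(x,y)=\sum_{x\leq t<y}\Lambda_2(t)^{-1/2}.
\end{gather*}
We use $1/0=\infty$ and $1/\infty=0$, and $L(x,y)=0$ for $x\geq y$. If $X\in\mathcal M$, then $J=0$, $\Lambda_0=1$ and $\Lambda_k=0$ for $k\geq2$. In general $\Lambda_k(t)<\infty$ implies $\Lambda_0(t)<\infty$.

A function $f\geq0$ is $q$-excessive if $Qf\leq f$, and $q$-harmonic if $Qf=f$. For $u\leq v$ and $q$-excessive $f$,
\begin{equation}\label{eq:mono}
g(x,u)\,\omega(u,v)\leq g(x,v),\qquad \omega(u,v)f(v)\leq f(u).
\end{equation}
Consequently, for $u\leq t<v$,
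\begin{equation}\label{eq:dom}
g(x,u)Q(u,v)f(v)\leq\lambda(u,v)\,g(x,t)Q(t,t+1)f(t+1).
\end{equation}
Here $g$ may be replaced by the Green function of any interval containing $[u,t]$, and $Qf\leq f$ is needed only on $(t,\infty)$.

\subsection{Facts from Martin boundary theory}
For a positive $q$-excessive function $h$, let $\P_x^h$ be the law of the chain with transitions $Q(x,y)h(y)/h(x)$. Its Green function is $g(x,y)h(y)/h(x)$, so it is transient. Set
\begin{equation}\label{eq:killed}
\mathbf h^{b]}(x)=h(x)-\E_x\big[q^{T_{b]}}h(X_{T_{b]}})\big]=h(x)\,\P_x^h(T_{b]}=\infty).
\end{equation}
A positive $q$-harmonic function is \emph{minimal} if every $q$-harmonic function below it is a multiple of it. Minimal functions are normalized by $h(\mfo)=1$. We use three standard facts, see \cite{Dy} and \cite[Section 24]{Wo}.
\begin{enumerate}[(M1)]
\item Every positive $q$-harmonic $h$ is a mixture $\int h_\xi\,\mu(d\xi)$ of minimal functions, and then $h(\mfo)\P^h_\mfo=\int\P_\mfo^{h_\xi}\mu(d\xi)$.
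\item If $h$ is minimal, then $K_q(x,X_n)\to h(x)$, $\P^h_\mfo$-a.s.
\item If $h\neq h'$ are minimal, then $h'(X_n)/h(X_n)\to0$, $\P^h_\mfo$-a.s.
\end{enumerate}
When $\r=\infty$, let $\Hp$ be the cone formed by $0$ and the positive $q$-harmonic $h$ with $\P_x^h(X_n\to+\infty)=1$. By irreducibility this property does not depend on $x$. Let $d_q$ be the number of minimal functions in $\Hp$. By (M1), every element of $\Hp$ is a mixture of these.

\subsection{Fundamental triples}
We call $(C_q,H_q,\widehat H_q)$ a \emph{fundamental triple} if there are sequences $\l_n\to\l$ and $\r_n\to\r$ in $E$, constant at a finite endpoint, such that for all $x,y\in E$
\[H_q(x)=\lim_nK_q(x,\r_n),\qquad \widehat H_q(y)=\lim_n\frac{G_q(\l_n,y)}{G_q(\l_n,\mfo)},\qquad C_q=\lim_n\frac{G_q(\l_n,\mfo)}{H_q(\l_n)}.\]
Such triples always exist, by a diagonal argument. Indeed $F(x,\mfo)\leq K_q(x,y)\leq1/F(\mfo,x)$, the same holds for the dual chain, and the last ratio is therefore at most $G_q(\mfo,\mfo)$. The function $H_q$ is positive, and $q$-excessive by Fatou's lemma. We define $\Hqy$ from it by \eqref{eq:killed}.

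\section{Potential theory}\label{sec:pot}
The three items of our main result correspond to those of \cite[Theorem 3.1]{CP}.

\begin{theorem}\label{thm:main}
Let $X\in\mathcal U$ and let $(C_q,H_q,\widehat H_q)$ be any fundamental triple.
\begin{enumerate}
\item\label{it:1} Suppose that $\r=\infty$ and
\begin{equation}\label{eq:C2}
\sum_{t\geq\mfo}(1+\Lambda_2(t))^{-1/2}=\infty.
\end{equation}
Then $K_q(x,y)\to H_q(x)$ as $y\to\infty$, the function $H_q$ is minimal, and $\Hp=\{cH_q;\ c\geq0\}$. If $q<1$, then $H_q$ is the only positive $q$-harmonic function that equals $1$ at $\mfo$ and is bounded on $E\cap(-\infty,\mfo]$. The mirror statements hold for $\widehat H_q$ and the dual chain if $\l=-\infty$ and the series over $t\leq\mfo$ diverges.
\item\label{it:2} Under \eqref{eq:C2}, for every $b\in E$, the non-negative $q$-harmonic functions of the chain killed at $T_{b]}$ are the multiples of $\Hqb$. Moreover $\Hqb(X_n)/H_q(X_n)\to1$, $\P_\mfo^{H_q}$-a.s.
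\item\label{it:3} With no further hypothesis on $X$, put
\[\varepsilon(x,y)=\min\Big\{J(y),\frac{28}{L(x,y)^2}\Big\}.\]
Then, for all $x,y\in E$,
\begin{equation}\label{eq:main}
\frac1{1+\varepsilon(x,y)}\leq\frac{C_q\widehat H_q(y)\big(H_q(x)-\Hqy(x)\big)}{G_q(x,y)}\leq1+\varepsilon(x,y).
\end{equation}
The ratio is identically $1$ if and only if $X\in\mathcal M$.
\end{enumerate}
\end{theorem}

\begin{rk}
If $X\in\mathcal M$, then \eqref{eq:C2} is automatic, $\varepsilon=0$ and $C_q=G_q(\mfo,\mfo)$. A skip-free path tending to $+\infty$ visits all large states, so item \eqref{it:2} gives $\Hqb(x)/H_q(x)\to1$. Also $H_q$ is increasing for $q<1$, by \eqref{eq:incr} below. We thus recover the theorem of Choi and Patie. At a finite endpoint $\r$, our normalization of $\Hqy$ is that of \cite{LPW}.
\end{rk}

\begin{rk}
Both terms in $\varepsilon$ are sharp, the second up to the constant. Let $q<1$, $n\geq3$ and $E=\{0,\dots,n\}$. Put $p(0,n)=\theta=1-p(0,1)$, $p(x,x+1)=1$ for $0<x<n$, and $p(n,0)=\delta=1-p(n,n)$. The weight $a=\lambda(0,n)$ takes every positive value as $\theta$ varies. At $(x,y)=(1,n-1)$ the ratio in \eqref{eq:main} is
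\[\frac{g(0,n-1)\,g(1,n)}{g(0,n)\,g(1,n-1)}\longrightarrow\frac1{1+a}\qquad(\delta\to0),\]
while $a=J(n-1)=\frac{2(n-2)^2}{n(n-1)}L(1,n-1)^{-2}$. So $28$ cannot be replaced by a number below $2$, at any prescribed value of $L$. We have not determined the best constant.
\end{rk}

\begin{rk}
Downward jumps and killing do not enter $\varepsilon$. For instance, if $p(x,x+1)\geq c>0$ and $p(x,x+\ell)\leq A(qc)^\ell\ell^{-5}$, then $\Lambda_2$ is bounded and
\[G_q(x,y)=C_qH_q(x)\widehat H_q(y)\big(1+O((y-x)^{-2})\big),\qquad x<y,\]
with no regularity of $p$ in the space variable. On the other hand, \eqref{eq:main} carries no information when $J$ and $\Lambda_2$ are infinite, as for a random walk with polynomial upward tails.
\end{rk}

We prove item \eqref{it:3} first. It rests on the following inequality for cross-ratios.

\begin{proposition}\label{prop:cross}
If $x_1,x_2\leq s<t\leq y_1,y_2$, then
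\[g(x_1,y_1)\,g(x_2,y_2)\leq\Big(1+\frac{28}{L(s,t)^2}\Big)g(x_1,y_2)\,g(x_2,y_1).\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:cross}}
We begin with strictly increasing paths. Give each edge $e=(u,v)$, $u<v$, a weight $\lambda^*(e)\in[0,\infty)$, with $\lambda^*(u,u+1)=1$, and let $\Lambda_2^*$ and $L^*$ be defined from these weights. The weight $\wt$ of a path, or of a pair of paths, is the product of the weights of its edges. Let $Z(x,y)$ be the total weight of the increasing paths from $x$ to $y$, with $Z(x,x)=1$.

Consider the pairs $(\gamma_1,\gamma_2)$ of increasing paths in which $\gamma_j$ goes from $x_j$ to $y_j$. Let $\mathcal N$ be the set of vertex-disjoint pairs, $N$ its total weight, and $I$ the total weight of the other pairs. Exchanging the two paths after their first common vertex shows that
\begin{equation}\label{eq:switch}
Z(x_1,y_1)Z(x_2,y_2)=N+I,\qquad I\leq Z(x_1,y_2)Z(x_2,y_1).
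\end{equation}
In a pair of $\mathcal N$, call an edge $e=(u,v)$ of one path \emph{active} if the other path has a vertex strictly between $u$ and $v$. The path containing $e$ is its \emph{owner}.

\begin{lemma}\label{lem:area}
Let $\rho\geq0$ be a function on edges such that
\begin{equation}\label{eq:adm}
\sum_{u<r<v}\lambda^*(u,v)\rho(u,v)^2\leq1\qquad\text{for every }r.
\end{equation}
Then $\displaystyle\sum_{\mathcal N}\wt\cdot\Big(\sum_{e\text{ active}}\rho(e)\Big)^2\leq7I$.
\end{lemma}

\begin{proof}
An edge nested inside an edge of the other path is not active. So the active edges $e_i=(u_i,v_i)$ of a pair can be listed with both $u_i$ and $v_i$ increasing. Two of any three consecutive ones have the same owner, which forces $v_i\leq u_{i+2}$. Write $(u,v)\prec(u',v')$ if $v\leq u'$. Using $2\rho(e_i)\rho(e_{i+1})\leq\rho(e_i)^2+\rho(e_{i+1})^2$, we bound the sum in the lemma by $3S_1+2S_2$, where
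\[S_1=\sum_{\mathcal N}\wt\sum_{e\text{ active}}\rho(e)^2,\qquad S_2=\sum_{\mathcal N}\wt\sum_{e\prec e'\text{ active}}\rho(e)\rho(e').\]

To estimate $S_1$, replace the active edge $e=(u,v)$ by unit steps. The new pair intersects, and its first common vertex $r$ satisfies $u<r<v$. The old weight is $\lambda^*(e)$ times the new one. The old pair is determined by the new pair and $e$, since the owner is the path that contains $r-1$. Hence \eqref{eq:adm} gives $S_1\leq I$.

It remains to prove $S_2\leq2I$. Let $A(z)$ be the weight of the pairs from $(x_1,x_2)$ to $(z,z)$ whose only common vertex is $z$. Define $B(z)$ likewise for pairs from $(z,z)$ to $(y_1,y_2)$. Cutting at the first and last common vertices gives
\begin{equation}\label{eq:I}
I=\sum_{z\leq z'}A(z)Z(z,z')^2B(z').
\end{equation}

A \emph{head} is a disjoint pair starting from $(x_1,x_2)$ in which one path ends with an edge $e=(u,v)$, and the other has exactly one vertex $r$ strictly between $u$ and $v$ and ends there. We claim that, for every $z$,
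\begin{equation}\label{eq:heads}
\sum_{\text{heads with }v=z}\wt\leq A(z),\qquad\sum_{\text{heads with }r=z}\wt\cdot\rho(e)^2\leq A(z).
\end{equation}
For the first bound, prolong the path ending at $r$ by unit steps up to $v$. This preserves the weight and produces a pair counted in $A(v)$. The map is injective: the owner is the path whose last step is not a unit step, and $r$ is the first vertex of the other path beyond $u$. For the second bound, replace $e$ by unit steps from $u$ to $r$. This produces a pair counted in $A(r)$, which together with $e$ determines the head. We conclude by \eqref{eq:adm}, as for $S_1$.

For a head whose path $j$ ends at $z_j$, put $\vartheta_j=\rho(e)$ if $z_j=r$ and $\vartheta_j=1$ if $z_j=v$. Thus $\vartheta_1\vartheta_2=\rho(e)$. Let $\alpha_j(z)$ be the sum of $\wt\cdot\vartheta_j^2$ over the heads with $z_j=z$. Then \eqref{eq:heads} gives $\alpha_1+\alpha_2\leq2A$. By reflection we define \emph{tails}, which go from some $(z_1',z_2')$ to $(y_1,y_2)$, their factors $\vartheta_j'$, and the corresponding sums $\beta_j$. These satisfy $\beta_1+\beta_2\leq2B$.

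Now take a pair in $\mathcal N$ with active edges $e\prec e'$. Cut the owner of $e$ at the right end of $e$, and the other path at its first vertex inside $e$. Cut the owner of $e'$ at the left end of $e'$, and the other path at its last vertex inside $e'$. We obtain a head, two middle paths from $z_j$ to $z_j'$, and a tail. These pieces determine the pair, $e$ and $e'$. By the arithmetic--geometric mean inequality and \eqref{eq:I},
\begin{align*}
S_2&\leq\sum_{\text{heads}}\sum_{\text{tails}}\wt(\text{head})\wt(\text{tail})\prod_{j=1}^2\vartheta_j\vartheta_j'Z(z_j,z_j')\\
&\leq\frac12\sum_{j=1}^2\sum_{z\leq z'}\alpha_j(z)Z(z,z')^2\beta_j(z')\leq2I.\qedhere
\end{align*}
\end{proof}

We now choose $\rho$ according to the law of a random disjoint pair.

\begin{lemma}\label{lem:length}
If $N>0$, then $N\,L^*(s,t)^2\leq28I$.
\end{lemma}

\begin{proof}
Pick a pair in $\mathcal N$ with probability $\wt/N$, and let $\nu(e)$ be the probability that $e$ is one of its active edges. Put $\rho(e)^2=\nu(e)/(2\lambda^*(e))$ if $\nu(e)>0$, and $\rho(e)=0$ otherwise. A point lies strictly inside at most two edges of a pair, so \eqref{eq:adm} holds.

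For $s\leq\tau<t$, each path has exactly one edge $(u,v)$ with $u\leq\tau<v$. Of these two edges, let $e_\tau$ be the one with the larger right end. It contains the right end of the other in its interior, so it is active and $\tau\leq v-2$. Writing $|e|=v-u$, an edge $e$ therefore equals $e_\tau$ for at most $|e|-1$ values of $\tau$. With $Y_\tau=(|e_\tau|-1)/\rho(e_\tau)$ we get
\[\sum_{e\text{ active}}\rho(e)\geq\sum_{\tau=s}^{t-1}\frac1{Y_\tau},\qquad 0<\E[Y_\tau^2]\leq2\sum_{u\leq\tau<v}(v-u-1)^2\lambda^*(u,v)\leq4\Lambda_2^*(\tau).\]
The Jensen and Cauchy--Schwarz inequalities give
\[\E\Big[\frac1{Y_\tau Y_{\tau'}}\Big]\geq\frac1{\E[Y_\tau Y_{\tau'}]}\geq\frac1{4\sqrt{\Lambda_2^*(\tau)\Lambda_2^*(\tau')}}.\]
Summing over $\tau,\tau'$ and applying Lemma \ref{lem:area}, we find $NL^*(s,t)^2/4\leq7I$.
\end{proof}

To return to $X$, we use the kernel of its successive records and the associated weights,
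\[M(r,v)=\sum_{u\leq r}g_r(r,u)Q(u,v),\qquad\lambda^*(r,v)=\frac{M(r,v)}{\prod_{z=r}^{v-1}M(z,z+1)}\qquad(r<v).\]
Note that $M(r,v)\leq g(r,v)<\infty$. The next lemma explains why the downward jumps play no role.

\begin{lemma}\label{lem:ladder}
For these weights, $\Lambda_2^*(\tau)\leq\Lambda_2(\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $c_z=g_z(z,z)\geq1$, so that $M(z,z+1)\geq c_zQ(z,z+1)$. For $u<r$ we have $g_r(r,u)\omega(u,r)\leq c_r-1$, because the left side counts distinct non-trivial loops at $r$. Hence
\[\lambda^*(r,v)\leq\sum_{u\leq r}\lambda(u,v)\,\kappa(u,r,v),\qquad\kappa(u,r,v)=\frac{c_r-\1_{\{u<r\}}}{c_rc_{r+1}\cdots c_{v-1}}.\]
The sum $\sum_{r=u}^{v-1}\kappa(u,r,v)$ telescopes to $1$. Therefore
\[\Lambda_2^*(\tau)\leq\sum_{u\leq\tau<v}\binom{v-u}2\lambda(u,v)\sum_{r=u}^{\tau}\kappa(u,r,v)\leq\Lambda_2(\tau).\qedhere\]
\end{proof}

By \eqref{eq:switch} and Lemmas \ref{lem:length} and \ref{lem:ladder}, the inequality of Proposition \ref{prop:cross} holds for $Z$. It also holds for $Z_M=\sum_nM^n$, since $Z_M(x,z)=Z(x,z)\prod_{i=x}^{z-1}M(i,i+1)$ and these products cancel. Cutting a path of $X$ at the first visit to its maximum gives
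\[g(x,y)=\sum_{z\geq y}Z_M(x,z)\,g_z(z,y),\qquad x\leq y.\]
Apply the inequality for $Z_M$ at $(x_1,x_2,z_1,z_2)$, multiply by $g_{z_1}(z_1,y_1)g_{z_2}(z_2,y_2)$, and sum over $z_1\geq y_1$ and $z_2\geq y_2$. This proves Proposition \ref{prop:cross}.\qed

\subsection{Proof of Theorem \ref{thm:main}\eqref{it:3}}
The term $J(y)$ comes from a simpler estimate.

\begin{lemma}\label{lem:J}
If $x\leq y\leq y'$, then $F(x,y)g(y,y')\leq g(x,y')\leq(1+J(y))F(x,y)g(y,y')$.
\end{lemma}

\begin{proof}
The lower bound counts the paths that visit $y$, and the case $x=y$ is trivial. For $x<y$,
\[g(x,y')=\sum_{u<y\leq v}g_{y-1}(x,u)Q(u,v)g(v,y').\]
The terms with $v=y$ add up to at most $F(x,y)g(y,y')$. A term with $v>y$ is at most $\lambda(u,v)F(x,y)g(y,y')$, because $g_{y-1}(x,u)\omega(u,y)\leq F(x,y)$ and $\omega(y,v)g(v,y')\leq g(y,y')$.
\end{proof}

Let $x'\leq x\leq y\leq y'$. By Lemma \ref{lem:J} at $x$ and at $x'$, and by Proposition \ref{prop:cross} with $(s,t)=(x,y)$ when $x<y$,
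\[\frac1{1+\varepsilon(x,y)}\leq\frac{G_q(x',y)K_q(x,y')}{G_q(x,y)K_q(x',y')}\leq1+\varepsilon(x,y).\]
Pass to the limit along $y'=\r_n$, and then along $x'=\l_n$. Since
\begin{equation}\label{eq:CH}
G_q(\l_n,y)/H_q(\l_n)\to C_q\widehat H_q(y)
\end{equation}
and $\Hqy(x)=0$, we obtain \eqref{eq:main} for $x\leq y$. For $x>y$ we have $\varepsilon(x,y)=J(y)$, and \eqref{eq:main} follows from the previous case and the identities
\[G_q(x,y)=\E_x\big[q^{T_{y]}}G_q(X_{T_{y]}},y)\big],\qquad H_q(x)-\Hqy(x)=\E_x\big[q^{T_{y]}}H_q(X_{T_{y]}})\big].\]

If $X\in\mathcal M$, then $\varepsilon=0$. Conversely, suppose that the ratio is identically $1$. Then $G_q(u,v)G_q(y,y)=G_q(u,y)G_q(y,v)$ for $u<y<v$, that is, $g(u,v)=F(u,y)g(y,v)$. So every path from $u$ to $v$ visits $y$, and $p(u,v)=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}\eqref{it:1} and \eqref{it:2}}
The following lemma will be used again in Section \ref{sec:mb}.

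\begin{lemma}\label{lem:cone}
Suppose that $\r=\infty$ and that $\Lambda_0(t)<\infty$ for arbitrarily large $t$.
\begin{enumerate}[(a)]
\item Every pointwise limit point of $K_q(\cdot,y)$, as $y\to\infty$, belongs to $\Hp$.
\item For $b\in E$, the linear map $h\mapsto\mathbf h^{b]}$ is a bijection from $\Hp$ onto the cone of non-negative $q$-harmonic functions of the chain killed at $T_{b]}$.
\item If $q<1$, a positive $q$-harmonic function is in $\Hp$ if and only if it is bounded on $E\cap(-\infty,\mfo]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $t$ is such that $\Lambda_0(t)<\infty$.

(a) For $x\leq t<y$, the function $h=K_q(\cdot,y)$ satisfies
\begin{equation}\label{eq:first}
h(x)=\sum_{u\leq t<v}g_t(x,u)Q(u,v)h(v).
\end{equation}
By \eqref{eq:dom} and dominated convergence, so does any limit point $h$. This says that $X$ exceeds $t$, $\P_x^h$-a.s. As $t$ is arbitrarily large, the $h$-process is unbounded above and never dies, so $h$ is $q$-harmonic. By \eqref{eq:dom} again, the expected number of its jumps from $(-\infty,t]$ to $(t,\infty)$ is at most $\Lambda_0(t)g(x,t)Q(t,t+1)h(t+1)/h(x)<\infty$. Hence it eventually stays above $t$.

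(b) For positive $q$-harmonic $h$, the function $\mathbf h^{b]}$ is $q$-harmonic for the killed chain by \eqref{eq:killed}. Transience and a decomposition at the last visit to $(-\infty,b]$ give
\begin{equation}\label{eq:last}
h(x)\,\P_x^h(X_n\to+\infty)=\mathbf h^{b]}(x)+\sum_{u\leq b<v}g(x,u)Q(u,v)\mathbf h^{b]}(v).
\end{equation}
So the map is injective on $\Hp$. Now let $f\geq0$ vanish on $(-\infty,b]$ and satisfy $Qf=f$ on $(b,\infty)$. Put $\varrho=\1_{(-\infty,b]}Qf$. Taking $t>b$ and treating $v\leq t$ and $v>t$ separately, we get
\[g\varrho(x)\leq\sum_{b<v\leq t}g(x,v)f(v)+\Lambda_0(t)g(x,t)Q(t,t+1)f(t+1)<\infty.\]
Since $Qf=f+\varrho$, the function $h=f+g\varrho$ is $q$-harmonic. Since $\varrho$ is carried by $(-\infty,b]$, we have $\mathbf h^{b]}=f$. Then \eqref{eq:last} shows that $h\in\Hp$.

(c) Any $h\in\Hp$ satisfies \eqref{eq:first}. As $g_t(x,t)Q(t,t+1)\leq F(x,t+1)\leq q$, \eqref{eq:dom} yields
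\begin{equation}\label{eq:incr}
h(x)\leq q\,\Lambda_0(t)\,h(t+1),\qquad x\leq t.
\end{equation}
Conversely, if $h\leq c$ on $(-\infty,\mfo]$, then $\sum_n\P^h_x(X_n\leq\mfo)\leq\sum_ncq^n/h(x)<\infty$. By transience $X_n\to+\infty$.
\end{proof}

Assume \eqref{eq:C2}. Then Lemma \ref{lem:cone} applies, and $L(s,t)\to\infty$ as $t\to\infty$ for every $s$. With $s=x\vee\mfo$, Proposition \ref{prop:cross} gives
\[K_q(x,y)/K_q(x,y')\leq1+28/L(s,t)^2,\qquad y,y'\geq t>s.\]
So $K_q(x,y)$ converges as $y\to\infty$, necessarily to $H_q(x)$, and $H_q\in\Hp$. By (M2), every minimal function in $\Hp$ equals $H_q$. By (M1), $H_q$ is therefore minimal and spans $\Hp$. Parts (c) and (b) of the lemma give the remaining uniqueness claims. The mirror statements follow by applying this to the reflected dual chain, for which the jump from $-v$ to $-u$ has weight $\lambda(u,v)$.

Finally, let $A_j=\{X_i>b\text{ for all }i\geq j\}$. For $n\geq j$, \eqref{eq:killed} gives
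\[1\geq\Hqb(X_n)/H_q(X_n)\geq\P_\mfo^{H_q}(A_j\mid X_0,\dots,X_n).\]
The right side tends to $\1_{A_j}$ a.s., and $\bigcup_jA_j$ has probability one.\qed

\section{Fluctuation estimates}\label{sec:fl}
The next result reduces to the one-sided identities of \cite[Section 4]{CP} when $\Lambda_0=1$. We write $G_q^{b]}(x,y)=g^{b]}(x,y)/\pi(y)$.

\begin{proposition}
Suppose that $\r=\infty$ and that $\Lambda_0$ is finite on $(b,\infty)$. For $x,y>b$,
\[\frac{G_q^{b]}(x,y)}{\Lambda_0(y)}\leq C_q\widehat H_q(y)\big(\Hqb(x)-\Hqy(x)\big)\leq\Lambda_0(y)\,G_q^{b]}(x,y).\]
In particular, if $P$ is stochastic and $q<1$, then $1-\E_x[q^{T_{b]}}]$ is within a factor $\sup_{y>b}\Lambda_0(y)$ of
\[(1-q)\,C_q\sum_{y>b}\widehat H_q(y)\big(\Hqb(x)-\Hqy(x)\big)\pi(y).\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cone}, $H_q\in\Hp$. Decomposing at the last visit to $(-\infty,y]$ gives
\[\Hqb(x)-\Hqy(x)=\sum_{b<u\leq y<v}g^{b]}(x,u)Q(u,v)\Hqy(v).\]
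Put $c=Q(y,y+1)\Hqy(y+1)$. By \eqref{eq:dom}, this sum lies between $c\,g^{b]}(x,y)$ and $\Lambda_0(y)c\,g^{b]}(x,y)$. Without killing, the same argument places $H_q(\l_n)$ between $c\,g(\l_n,y)$ and $\Lambda_0(y)c\,g(\l_n,y)$ once $\l_n\leq y$. By \eqref{eq:CH}, $c\,C_q\widehat H_q(y)\pi(y)\in[1/\Lambda_0(y),1]$, which proves the first claim. The second follows from $1-\E_x[q^{T_{b]}}]=(1-q)\sum_{y>b}g^{b]}(x,y)$.
\end{proof}

\section{The size of the Martin boundary}\label{sec:mb}
In this section $\r=\infty$. When \eqref{eq:C2} fails, the number $d_q$ of minimal functions attached to $+\infty$ can exceed one. It is governed by the higher $\Lambda_k$.

\begin{theorem}\label{thm:mb}
Let $k\geq2$.
\begin{enumerate}
\item\label{it:k1} If $X\in\mathcal U$ and
\begin{equation}\label{eq:Ck}
\sum_{t\geq\mfo}(1+\Lambda_k(t))^{-1/k}=\infty,
\end{equation}
then $1\leq d_q<k$. Every limit point of $K_q(\cdot,y)$, as $y\to\infty$, is a convex combination of the $d_q$ minimal functions of $\Hp$. For every $b$, the cone of non-negative $q$-harmonic functions of the chain killed at $T_{b]}$ has exactly $d_q$ extreme rays.
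\item\label{it:k2} Let $q<1$. For every sequence $\mu_t\geq0$ with $\sum_t(1+\mu_t)^{-1/k}<\infty$, there is a chain in $\mathcal U$ with upward jumps of sizes $1$ and $k$ only, such that $d_q=k$ and $\Lambda_k(t)\leq\mu_t$ for all large $t$.
\item\label{it:k3} Let $q<1$. Item \eqref{it:k1} becomes false if the weight $\binom\ell k$ of the jumps of size $\ell$ in $\Lambda_k$ is replaced by any non-negative $\beta(\ell)=o(\ell^k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:alpha}
Let $q<1$, $m\geq1$ and $\alpha\geq0$. Among the chains in $\mathcal U$ with upward jumps of size at most $m$ and $\liminf_{x\to\infty}x^\alpha p(x,x+1)>0$, the largest value of $d_q$ is
\[\max\big\{1,\min(m,\lceil\alpha m\rceil-1)\big\}.\]
In particular, $d_q=1$ for all these chains if and only if $m=1$ or $\alpha\leq2/m$.
\end{corollary}

\begin{rk}
For increasing paths with steps $1$ and $2$, the ratios of the Green function are approximants of a continued fraction with partial numerators $\lambda(x,x+2)$. In that case the test for $k=2$ follows from the classical criteria of Seidel, Stern and Pringsheim, see \cite{LW}. Items \eqref{it:k2} and \eqref{it:k3} say that \eqref{eq:Ck} is optimal as a growth condition. We do not claim that it is necessary for an individual chain.
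\end{rk}

\begin{rk}
The lower end of the Martin boundary of a skip-free chain on $\mathbb Z$ is left undescribed in \cite{CP}. If $p(x,x-1)>0$ for all $x$, then $-X\in\mathcal U$, and Theorem \ref{thm:mb} applies to that end as well.
\end{rk}

\subsection{Proof of Theorem \ref{thm:mb}\eqref{it:k1}}
By Lemma \ref{lem:cone} and (M1), only the bound $d_q<k$ needs proof. Suppose that $h_1,\dots,h_k$ are distinct minimal functions in $\Hp$. We show that the series in \eqref{eq:Ck} converges. Put
\[h=\frac1k\sum_ih_i,\qquad\chi_i=\frac{h_i}{kh},\qquad\mathbf P_i=\P_\mfo^{h_i},\qquad\mathbf P=\P_\mfo^h=\frac1k\sum_i\mathbf P_i.\]
Give a state $x\geq\mfo$ the \emph{colour} $i$ if $\chi_i(x)>2/3$. Some states may have no colour. By (M3), under $\mathbf P_i$ the chain eventually visits only states of colour $i$. So each colour occurs at arbitrarily large states.

A \emph{gap} is a pair of consecutive coloured states with different colours. List the gaps as $(b_n,a_n)$, with $b_1<a_1\leq b_2<a_2\leq\cdots$. Every coloured state $x\geq a_1$ lies in one of the \emph{blocks} $\Delta_n=[a_n,b_{n+1}]$, and the coloured states of a block have the same colour.

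Choose $w>0$ on $E$ with $\omega(u,v)=w(v)/w(u)$, and put
\[\phi(x)=g(\mfo,x)/w(x),\qquad\psi(x)=w(x)h(x),\qquad\eta_n=\phi(b_n)\psi(a_n).\]
By \eqref{eq:mono}, $\phi$ is non-decreasing and $\psi$ is non-increasing.

\begin{lemma}\label{lem:eta}
We have $\sum_n\eta_n\leq k$. Moreover, $\mathbf P(X\text{ visits }[a,b])\leq\phi(b)\psi(a)$ for $\mfo\leq a\leq b$.
\end{lemma}

\begin{proof}
The number $\eta_n=g(\mfo,b_n)\omega(b_n,a_n)h(a_n)$ is the $\mathbf P$-expected number of runs $b_n,b_n+1,\dots,a_n$ made by the chain. Distinct runs share no step. If $a_n$ has colour $i$, each such run is an upcrossing of $[1/3,2/3]$ by the $\mathbf P$-martingale $(\chi_i(X_j))_{j\geq0}$, which takes values in $[0,1]$. By Doob's inequality, the expected number of these upcrossings is at most $1$ for each $i$. This proves the first claim.

The first visit to $[a,b]$ is either a visit to $a$, or a visit to some $x\in(a,b]$ not immediately preceded by $x-1$. The expected number of visits of these two kinds is
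\[\phi(a)\psi(a)+\sum_{a<x\leq b}\big(\phi(x)-\phi(x-1)\big)\psi(x)\leq\phi(b)\psi(a).\qedhere\]
\end{proof}

For $t\geq\mfo$, let $V_t$ be the first state above $t$ visited by the chain. Let $U_t$ be the preceding state, and $R_t$ the largest state visited before $V_t$. Thus $U_t\leq R_t\leq t<V_t$, and
\[\mathbf P(U_t=u,V_t=v)\leq g(\mfo,u)Q(u,v)h(v)=\lambda(u,v)\phi(u)\psi(v).\]
Since $\phi$ is non-decreasing, it follows that
\begin{equation}\label{eq:W}
\Lambda_k(t)\geq\mathbf E[W_t],\qquad\text{where }W_t=\frac{\binom{V_t-R_t}{k}}{\phi(R_t)\psi(V_t)}.
\end{equation}
Set also
\[D_t=\frac1{V_t-R_t}\sum_{n:\,R_t\leq b_n<V_t}\eta_n.\]
The intervals $[R_t,V_t)$ lie between successive records. They partition $[\mfo,\infty)$, and each occurs for $V_t-R_t$ values of $t$. Hence, along every path tending to $+\infty$,
\begin{equation}\label{eq:D}
\sum_{t\geq\mfo}D_t=\sum_n\eta_n\leq k.
\end{equation}

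Now take independent chains $X^1,\dots,X^k$ with laws $\mathbf P_1,\dots,\mathbf P_k$, and mark their functionals by superscripts. Put $\overline D_t=\sum_iD_t^i$ and $\delta=1/(4k^3)$.

\begin{lemma}\label{lem:good}
For all large $t$, with probability at least $1/2$ we have $\overline D_t>0$ and $\sum_iW_t^i\geq\delta^{k-1}\overline D_t^{\,-k}$.
\end{lemma}

\begin{proof}
Let $t\geq a_1$ and consider two conditions.
\begin{enumerate}[(i)]
\item For every $i$, both $R_t^i$ and $V_t^i$ have colour $i$.
\item Whenever $V_t^i\in\Delta_n$ and $V_t^j\in\Delta_{n'}$ with $n<n'$, we have $\mathbf P(V_t\in[a_n,b_{n'}])\geq\delta$.
\end{enumerate}
The probability of (i) tends to $1$, because $R^i_t\to\infty$. To handle (ii), fix $i\neq j$ and condition on $V_t^j\in\Delta_{n'}$. Let $n$ be the smallest index below $n'$ with $\mathbf P(V_t\in[a_n,b_{n'}])<\delta$, if there is one. A failure for the pair $(i,j)$ requires $V_t^i\in[a_n,b_{n'}]$. This has probability at most $k\delta$, since $\mathbf P_i\leq k\mathbf P$. So (ii) fails with probability at most $k^3\delta=1/4$, and for large $t$ both conditions hold with probability at least $1/2$.

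Assume that they hold. The states $V_t^i$ then lie in distinct blocks, with indices $n_1<\dots<n_k$. Let $j$ be such that $V_t^j\in\Delta_{n_k}$, and write $R=R_t^j$ and $V=V_t^j$. The block $\Delta_{n_1}$ contains a state above $t$ whose colour is not $j$, while $R\leq t$ has colour $j$. Hence $R\leq b_{n_1}$. Also $V\geq a_{n_k}$, so the $k$ points $b_{n_l}$ lie in $[R,V)$ and $V-R\geq k$. By monotonicity, (ii) and Lemma \ref{lem:eta},
\[\phi(R)\psi(V)\leq\phi(b_{n_1})\psi(a_{n_k})=\frac{\prod_{l=1}^k\eta_{n_l}}{\prod_{l=1}^{k-1}\phi(b_{n_{l+1}})\psi(a_{n_l})}\leq\delta^{1-k}\Big(\frac{(V-R)D_t^j}{k}\Big)^k.\]
The last step also uses the arithmetic--geometric mean inequality. As $\binom\ell k\geq(\ell/k)^k$ for $\ell\geq k$, we get $D^j_t>0$ and $W_t^j\geq\delta^{k-1}(D_t^j)^{-k}$.
\end{proof}

By Markov's inequality, $\overline D_t\leq4\E[\overline D_t]$ with probability at least $3/4$. With \eqref{eq:W} and Lemma \ref{lem:good}, this gives, for all large $t$,
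\[k\Lambda_k(t)\geq\E\Big[\sum_iW_t^i\Big]\geq\tfrac14\delta^{k-1}\big(4\E[\overline D_t]\big)^{-k}.\]
Thus $\Lambda_k(t)^{-1/k}$ is at most a constant times $\E[\overline D_t]$. By \eqref{eq:D}, $\sum_t\E[\overline D_t]\leq k^2$. So the series in \eqref{eq:Ck} converges.\qed

\subsection{Proof of Theorem \ref{thm:mb}\eqref{it:k2}, \eqref{it:k3} and of Corollary \ref{cor:alpha}}
One construction provides all the examples. Take integers $1\leq x_1<x_2<\cdots$ and a summable sequence $\theta_n\in(0,1)$. Define a stochastic matrix $\Pi$ on $\{1,2,\dots\}$ by
\[\Pi(x_n,x_n+1)=\theta_n,\qquad\Pi(x_n,x_{n+k})=1-\theta_n,\qquad\Pi(x,x+1)=1\quad\text{for other }x.\]
Let $f_i(x)$ be the probability that the $\Pi$-chain started at $x$ eventually stays in $\{x_n;\ n\equiv i\bmod k\}$. These $k$ functions are $\Pi$-harmonic. They are linearly independent, since $\sum_if_i\leq1$ and $f_i(x_n)\geq1-\sum_{j\geq n}\theta_j$ for $n\equiv i$.

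Choose a positive function $\sigma$ such that the matrix
\[p(x,y)=\frac{\Pi(x,y)\,\sigma(y)}{q\,\sigma(x)},\qquad x,y\geq1,\]
has row sums less than $1$. For instance $\sigma(x)=(q/2)^x$ will do. Send the remaining mass to $0$ and put $p(0,1)=1$. This defines a chain in $\mathcal U$ on $\{0,1,\dots\}$. Its only upward jumps of size greater than one have weights
\begin{equation}\label{eq:ex}
\lambda(x_n,x_{n+k})=\frac{1-\theta_n}{\theta_n\cdots\theta_{n+k-1}},
\end{equation}
so $\Lambda_0$ is finite. The functions $f_i/\sigma$ are $q$-harmonic for the chain killed at $0$. By Lemma \ref{lem:cone}(b), $\Hp$ contains $k$ linearly independent functions, and (M1) gives $d_q\geq k$.

For item \eqref{it:k2}, take $x_n=n$ and
\[\theta_n=\min\Big\{\tfrac12,\ 2\max_{t\geq0,\,|t-n|<k}(1+\mu_t)^{-1/k}\Big\}.\]
This sequence is summable. For large $t$, \eqref{eq:ex} gives $\Lambda_k(t)\leq k2^{-k}(1+\mu_t)\leq\mu_t$. Since $\Lambda_{k+1}=0$, item \eqref{it:k1} shows that $d_q=k$.

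For item \eqref{it:k3}, take $\theta_n=2^{-n}$ and $x_{n+1}-x_n=\ell_j$ for $2kj\leq n<2k(j+1)$. Let $n=2kj+k$. Each of the $\ell_j$ levels $t\in[x_n,x_{n+1})$ is crossed by a unit step and by $k$ jumps of size $k\ell_j$. The total weight $c_j$ of these jumps does not depend on $\ell_j$. These levels contribute
\[\ell_j\big(1+\beta(1)+c_j\beta(k\ell_j)\big)^{-1/k}\]
to the modified series, which exceeds $1$ if $\ell_j$ is large enough. The modified series can thus be made to diverge, although $d_q\geq k$.

We turn to the corollary. For the chains considered there, $\Lambda_k=0$ if $k>m$, and $\Lambda_k(t)=O(t^{\alpha m})$ in all cases. By item \eqref{it:k1}, $d_q\geq k\geq2$ forces $k\leq m$ and $k<\alpha m$. Item \eqref{it:k1} with $k=m+1$ also gives $d_q\geq1$.

Conversely, let $2\leq k\leq m$ with $a=\alpha m/k>1$. Let $(x_n)$ enumerate the positive integers congruent to $1,\dots,k$ modulo $m$, so that $x_{n+k}=x_n+m$. Take $\theta_n=x_n^{-a}/2$. Define $\gamma$ by $\gamma(1)=0$ and
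\[\gamma(x+1)-\gamma(x)=a\1_{\{x\in\{x_n\}\}}-\alpha.\]
This function is $m$-periodic, because $ak=\alpha m$. With $\sigma(x)=\epsilon^xx^{\gamma(x)}$, the probability $p(x,x+1)$ lies between two constant multiples of $\epsilon x^{-\alpha}$, and $p(x_n,x_n+m)=O(\epsilon^m)$ uniformly in $n$. For small $\epsilon>0$ the row sums are less than $1$. The resulting chain satisfies the hypotheses of the corollary and has $d_q\geq k$.\qed

\end{document}
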